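\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\newcommand{\as}{\alpha_s}
\newcommand{\ord}[1]{{\cal O}(#1)}
\newcommand{\cS}{{\cal S}}
\newcommand{\cU}{{\cal U}}
\begin{document}

\begin{center}
{\LARGE Jet Cross Sections in Deeply Inelastic Scattering\\[1mm]
to All Orders:\\[2mm]
The Leading Logarithms of the mJADE Scheme}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The ($n$+1) jet cross sections defined by the invariant mass cut
$s_{ij}<cW^2$ have so far been accessible only at fixed order, because their
double logarithms do not exponentiate. Here their all-order behaviour is
determined for every $n$, up to a bounded factor, in the limit $\as\to0$ with
$\as\ln(1/c)$ fixed. The dynamical input is the soft gluon cascade with
running coupling and secondary branching. The cluster algorithm is treated
exactly. The result is a Sudakov factor, given in closed form, times
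$\ln^{(n-1)/2}(1/c)$. The exponent depends on the number of jets: at fixed
coupling it is $(n+1)/2n$ times the one-gluon double logarithm. For (1+1) jets
the non-exponentiating terms sum to a bounded factor. The exponent is also
obtained for hard jets selected by acceptance cuts, for all polarisations of
the virtual photon.
\end{abstract}

\begin{center}{\large SUMMARY OF THE CALCULATION}\end{center}

\noindent{\em Keywords:} QCD, Jet Physics, Deeply Inelastic Scattering, JADE
Algorithm, Resummation.

\noindent{\em Nature of physical problem:} For a small jet cut each power of
$\as$ comes with two powers of $\ln c$, and no fixed order is sufficient.

\noindent{\em Method of solution:} The set of ($n$+1) jet events is enclosed
between two sets whose probabilities agree up to a constant factor.

\noindent{\em Restrictions:} Pairs are compared by their invariant mass and
recombined by adding four-momenta. The bounded factor is not calculated.

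\section{Introduction}

The first measurements of jet rates at HERA were based on cluster algorithms
of the JADE type. The program {\tt PROJET} \cite{Gra} provided the
corresponding cross sections in the mJADE scheme: (1+1) and (2+1) jets in
next-to-leading order (NLO), and (3+1) jets at the Born level. Such
predictions can be improved in two ways:
\begin{itemize}
\item by higher fixed orders,
\item by a summation of the logarithms of the jet cut $c$ to all orders.
\end{itemize}

\noindent
The first way has been followed far. The small-$c$ approximations of the early
programs were removed in \cite{MZ,CS}. For general jet definitions, (3+1) jets
are now available in NLO \cite{NT}, (2+1) jets in NNLO \cite{CGN} and (1+1)
jets in N$^3$LO \cite{CGG}. All of these expansions fail when $\as L^2$ is
large, where $L=\ln(1/c)$.

\noindent
The second way has been successful for $k_t$ algorithms \cite{CDOTW,CDW} and
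for event shapes \cite{CTW,CTTW,ADS}, but not for the JADE algorithm. Kramer
and Lampe reported an unexpected leading logarithm at second order \cite{KL}.
Brown and Stirling showed that two soft gluons, each unresolved, can combine
into a jet, so that the double logarithms do not exponentiate \cite{BS}. Leder
calculated the lowest-order coefficients for up to six jets and found no
pattern \cite{Led}. The algorithm violates recursive infrared safety, on which
the general resummation method of \cite{BSZ} rests, and it violates
soft-collinear factorisation \cite{WZ}. Recently Kim has resummed a cross
section with the JADE criterion \cite{Kim}. There the obstacle is avoided by
merging in order of angle, which defines a different algorithm. No all-order
result for the original algorithm seems to be known, even for the leading
logarithms.

\noindent
This paper supplies such a result for any number of jets. It rests on two
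observations. First, when many gluons are present, a soft cluster is usually
absorbed by a neighbour before it can combine with a distant partner. The
Brown--Stirling mechanism therefore costs only a bounded factor. Second, a
slow jet with mass of order $\sqrt c\,W$ can absorb radiation from a doubly
logarithmic region of phase space, so that each additional jet reduces the
Sudakov exponent. The prominence of massive, slow jets in this scheme was
noticed at NLO by Mirkes and Zeppenfeld \cite{MZ}.

\noindent
Section~\ref{ME} specifies the algorithm and the matrix elements, and
Section~\ref{JCS} states the results. Section~\ref{SCA} proves an exact
property of the cluster algorithm, and Section~\ref{PS} estimates the
probability that its conditions hold. The cross sections without and with
acceptance cuts are derived in Sections~\ref{TCS} and~\ref{AC}. The limits of
the calculation are listed in Section~\ref{RV}. An appendix contains a test at
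second order.

\section{Matrix Elements}
\label{ME}

Momenta are given in the CM frame of the proton and the virtual photon, in
units of the hadronic mass $W$. The lepton variables $x_B$ and $y$ are fixed.
The algorithm starts from massless particles, including the remnant. It finds
the pair of clusters with the smallest $s_{XY}=(p_X+p_Y)^2$ and, if
$s_{XY}<c$, replaces it by a cluster of momentum $p_X+p_Y$. This is repeated
as long as possible, and the remaining clusters are the jets. In the
terminology of \cite{MZ} this is the W-scheme with E-recombination.

\noindent
Let $\as=\as(W^2)$, $\beta_0=(33-2n_f)/12\pi$ and
$\as(k^2)=\as/(1+\beta_0\as\ln k^2)$. The limit considered is the usual one of
resummed calculations,
\begin{equation}
\as\to0,\qquad \lambda=\beta_0\as L\ \mbox{ fixed},\qquad 0<\lambda<1/2 .
\label{limit}
\end{equation}
The notation $A\asymp B$ means that $A/B$ stays between two positive constants
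in this limit. $K$ denotes a constant whose value may change from line to
line. Constants may depend on $\lambda$, on the number of jets and on the Born
kinematics.

\noindent
A Born configuration defines $\nu$ legs, namely the proton direction and the
outgoing partons. Leg $\ell$ has an axis $\hat n_\ell=(1,\vec n_\ell)$ and a
colour factor $C_\ell=C_F$ or $C_A$. With respect to an axis,
$p^\pm=p^0\pm\vec p\cdot\vec n_\ell$, and the rapidity is
$\frac12\ln(p^+/p^-)$. The multi-gluon matrix elements are taken in the
standard soft, angular ordered approximation \cite{DKMT,CTTW,ESW}. Only the
following properties are used.
\begin{itemize}
\item {\em Primary gluons} are emitted independently from each leg, as a
Poisson process with density
\begin{equation}
\frac{C_\ell}{\pi}\,\as(k^+k^-)\,\frac{dk^+}{k^+}\frac{dk^-}{k^-},
\qquad k^+<1,\quad c^2<\frac{k^-}{k^+}<r_0,\quad k_t^2=k^+k^->Q_0^2 .
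\label{dens}
\end{equation}
The cutoff $Q_0$ is a fixed hadronic scale with $\as(Q_0^2)\le1$. For two legs
$r_0=1$. For more legs $r_0$ is a constant small enough to keep the cones well
apart.
\item {\em Secondary branching} replaces each primary gluon by massless
partons. These share its $k_t$ and lie within one unit of rapidity of it. (Any
other constant width would serve as well.) Given the primary gluons, the mean
number of descendants of each is at most $\exp(K_0/\sqrt{\as})$ for some
constant $K_0$. This is the known growth of the multiplicity of a gluon jet
\cite{DKMT,ESW}.
\item The {\em core} of a leg consists of the hard parton, or the remnant, and
the radiation with $p^-/p^+\le c^2$. Its energy is that of the parton, or the
remnant, in the Born configuration. Its mean multiplicity obeys the same
bound, and it is otherwise arbitrary.
\end{itemize}
The mean number of primary gluons is $\ord{\as^{-2}}$. By Markov's inequality
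the number of particles is therefore at most
\begin{equation}
N=\exp(2K_0/\sqrt{\as})
\label{mult}
\end{equation}
with probability tending to one. This remains true if primary gluons are
vetoed in some region.

\section{Jet Cross Sections}
\label{JCS}

Let $\sigma_0$ be the (1+1) jet Born cross section. The total ($n$+1) jet
cross section $\sigma_{n+1}$ is $\sigma_0$ times the probability that the
cascade with two legs gives $n+1$ jets. The main result is that, for every
fixed $n\ge1$,
\begin{equation}
\frac{\sigma_{n+1}}{\sigma_0}\asymp L^{(n-1)/2}\,e^{-R_n},
\label{main}
\end{equation}
where, with $f(s)=(1-s)\ln(1-s)$,
\begin{equation}
R_n=\frac{C_F}{\pi\beta_0^2\as}
\left[\,n\,f\!\left(\frac{n+1}{n}\lambda\right)-(n+1)f(\lambda)\right].
\label{Rn}
\end{equation}
In terms of $\xi=C_F\as L^2/\pi$ the expansion of the exponent begins with
\begin{equation}
R_n=\frac{n+1}{2n}\,\xi\left[1+\frac{2n+1}{3n}\lambda+\ord{\lambda^2}\right].
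\end{equation}
$R_1$ is the leading logarithmic exponent of the heavy jet mass \cite{CTW}.
For $n\to\infty$ the bracket in (\ref{Rn}) becomes $-\lambda-\ln(1-\lambda)$,
which gives the exponent of the Durham two-jet rate \cite{CDOTW}.

\noindent
If acceptance cuts require $n$ hard and well separated jets, the cascade starts
from a Born configuration with $\nu=n+1$ legs. Let $P_\kappa$ be the
probability that it gives exactly $n+1$ jets in the partonic channel $\kappa$.
The second result is
\begin{equation}
d\sigma_h=\sum_\kappa d\sigma^{\rm Born}_{h,\kappa}\,P_\kappa,\qquad
P_\kappa\asymp\exp\left(-\frac{\sum_\ell C_\ell}{2C_F}\,R_1\right).
\label{hard}
\end{equation}
Here $h$ labels the helicity cross sections of \cite{Gra} (metric,
longitudinal, $\cos\Phi$, $\cos2\Phi$). The factor $P_\kappa$ is common to
them, because the cascade does not involve the lepton momenta.
Table~\ref{tab1} lists the processes contained in {\tt PROJET}.

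\begin{table}[htbp]
\begin{center}
\begin{tabular}{|l|c|c|}\hline
Process & Prefactor & Exponent\\ \hline\hline
(1+1), total & $\sigma_0$ & $C_F$\\ \hline
(2+1), total & $\sigma_0L^{1/2}$ & $3C_F/4$\\ \hline
(3+1), total & $\sigma_0L$ & $2C_F/3$\\ \hline\hline
(2+1), hard jets & Born term & $C_F+C_A/2$\\ \hline
(3+1), hard jets, two gluon legs & Born term & $C_F+C_A$\\ \hline
(3+1), hard jets, four quark legs & Born term & $2C_F$\\ \hline
\end{tabular}
\end{center}
\caption{\label{tab1}Prefactors, and Sudakov exponents for $\lambda\to0$ in
units of $\as L^2/\pi$.}
\end{table}

\section{Structure of the Cluster Algorithm}
\label{SCA}

This section is purely kinematical. It applies to any set of at most $N$
massless particles and any $\nu\ge2$ fixed distinct axes, with the bound $N$
taken sufficiently large.

\subsection{Notation and Separation Theorem}

The quantity $d_{ij}=\sqrt{1-\cos\theta_{ij}}$ is a metric on directions, and
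$p_ip_j=\omega_i\omega_jd_{ij}^2$, where $\omega_i$ is the energy. Each
particle belongs to the leg with the nearest axis. Set
$\Gamma=(2N)^{7+2\nu}$, choose a reference energy $\omega_0$, and define
\begin{equation}
u_i=\log_\Gamma\frac{\omega_i}{\omega_0},\qquad
v_i^\ell=\log_\Gamma\frac{p_i\hat n_\ell}{\omega_0},\qquad
\eta_i^\ell=u_i-v_i^\ell=-\log_\Gamma d_{i\ell}^2 .
\end{equation}
The index $\ell$ is omitted for the particle's own leg. Always
$v_i^\ell\le u_i+1$.

\noindent
A merger that produces the mass $m$ is said to occur at the {\em time}
$t=\log_\Gamma(m^2/\omega_0^2)$. The jet cut corresponds to
$t_c=\log_\Gamma(c/\omega_0^2)$, and the algorithm is formally continued
beyond it. Adding particles cannot lower a mass, so the times of successive
mergers do not decrease. The clusters {\em present} at time $t$ are those
obtained after all mergers with time $\le t$. Each has
$m^2\le\omega_0^2\Gamma^t$, and the union of any two exceeds this bound.

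\noindent
The following constants depend only on $\nu$:
\begin{equation}
\begin{split}
&T=300\nu,\qquad H=2T+2,\qquad G=4H+2,\\
&D=\tfrac32G+T+2,\qquad V=1+160\cdot4^{41\nu}D .
\end{split}
\end{equation}
The curve $v=\psi(u)=\min(u/2,V)$ is called the {\em edge}. A particle is
{\em marked} if $u_i>V-1$. A particle $w$ of leg $\ell$ is an {\em absorber}
if
\begin{equation}
|\eta_i^\ell-\eta_w|\le2T\quad\Longrightarrow\quad
u_i+v_i^\ell\le u_w+v_w+4
\label{abs}
\end{equation}
for all particles $i$. Thus an absorber has nearly the largest transverse
momentum in a window of rapidity.

\medskip\noindent
{\bf Separation theorem.} {\em Assume:
\begin{itemize}
\item[(A)] Every particle satisfies $v_i\le\psi(u_i)+1$.
\item[(B)] For $0\le z\le z_{\max}=\max(2V,(t_c+1)/2)$, every leg has an
absorber with $v_w\ge\psi(u_w)-3$, and with $z<u_w\le z+G$ if $z\le2V$, or
$z<u_w\le1.1z$ if $z>2V$.
\end{itemize}
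Then no jet contains marked particles of two different legs.}

\medskip\noindent
The proof needs two lemmas. Throughout, momenta are expressed in units of
$\omega_0$.

\subsection{The Number of Clusters}

{\bf Lemma 1.} {\em Let $\cS$ be a set of particles and $\cal A$ a subset of
the axes. Suppose that each $i\in\cS$ has $u_i\le u_*$, has $v_i^\ell\le v_*$
for all $\ell\in\cal A$, and has $u_i+v_i^\ell\le t_0$ for at least one
$\ell\in\cal A$. Let $\Delta=u_*+v_*-t_0\ge0$ and $s>0$. Then at most
$1+\nu(1+6\Delta/s)$ of the clusters present at time $t_0+1+s$ are contained
in $\cS$.}

\medskip\noindent
{\em Proof.} Attach each particle of $\cS$ to an axis for which the last
condition holds, and set $\mu=N^2\Gamma^{t_0}$. The sum of
$\omega_id_{i\ell}$ over the particles attached to $\ell$ is at most
$\sqrt\mu$. Let $Z\subset\cS$ have energy $E$ and mass $m$. Choose the axis
$\ell$ whose attached part $Z'\subset Z$ has the largest energy, so that
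$E'\ge E/\nu$. For $i\in Z$ the triangle inequality gives
$E'd_{i\ell}\le\sum_{j\in Z'}\omega_jd_{ij}+\sqrt\mu$. By the Cauchy--Schwarz
inequality,
\[
E'^2d_{i\ell}^2\le2E'\sum_{j\in Z'}\omega_jd_{ij}^2+2\mu .
\]
Multiply by $\omega_i$ and sum over $Z$. With $P^-=p_Z\hat n_\ell$ this gives
$E'^2P^-\le2E'm^2+2\mu E$. Hence
\begin{equation}
EP^-\le4\nu^2M\qquad\mbox{whenever}\quad M\ge\max(m^2,\mu).
\label{EP}
\end{equation}

\noindent
Let ${\cal N}(M)$ count the clusters in $\cS$ that are present at the squared
mass $M\ge\mu$. For each of them define
$\hat E=\max(E,\,4\nu^2M/(N\Gamma^{v_*}))$. Since $P^-\le N\Gamma^{v_*}$, the
bound (\ref{EP}) also holds for $\hat E$. Since $E\le N\Gamma^{u_*}$, the
values of $\hat E$ span a ratio of at most $\Gamma^\Delta$.

\noindent
Consider two clusters with the same axis whose $\hat E$ differ by a factor of
at most $\Gamma^\gamma$. Their joint squared mass is at most
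\[
2(E_1+E_2)(P_1^-+P_2^-)\le32\nu^2\Gamma^\gamma M\equiv M' ,
\]
so they are not both present at $M'$. At most $\nu(1+\Delta/\gamma)$ clusters
therefore survive unchanged from $M$ to $M'$. Every other cluster in $\cS$
present at $M'$ is a union of at least two clusters counted by ${\cal N}(M)$.
Thus
\[
{\cal N}(M')\le\tfrac12{\cal N}(M)+\tfrac12\nu(1+\Delta/\gamma).
\]
Start at $M=\mu$ and iterate $J=\lceil\log_2N\rceil$ times, using
$\gamma=\frac s4(\frac34)^j$ for $j=J-1,\ldots,0$ in this order. The final
number is at most
\[
1+\nu\sum_{j\ge0}2^{-j-1}\left[1+\frac{4\Delta}{s}\Bigl(\frac43\Bigr)^j\right]
=1+\nu\left(1+\frac{6\Delta}{s}\right).
\]
The final scale is at most $\mu(32\nu^2)^J\Gamma^s\le\Gamma^{t_0+1+s}$, and
$\cal N$ does not increase. \hfill$\Box$

\medskip\noindent
Each later formation of a cluster within $\cS$ lowers $\cal N$ by one. The
lemma therefore also bounds the number of these mergers.

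\subsection{Absorption of Soft Clusters}

{\bf Lemma 2.} {\em Let $w$ be an absorber of leg $\ell$, and $t_w=u_w+v_w$.
Let $X$ be a cluster all of whose particles have $u_i<u_w$ and
$v_i^\ell\le v_w+4$. Then $X$ is merged with another cluster no later than
$t_w+T$.}

\medskip\noindent
{\em Proof.} Let $\delta u$, $\delta v$, $\delta\eta$ be the coordinates of a
particle with respect to the axis $\ell$, minus those of $w$. They satisfy
$\delta u+\delta v=2\max(\delta u,\delta v)-|\delta\eta|$. Let $\cS$ be the
set with $\max(\delta u,\delta v)\le T$. On $\cS$ one has
$\delta u+\delta v\le4$: for $|\delta\eta|\le2T$ this is (\ref{abs}), and
otherwise the sum is negative. Apply Lemma~1 with ${\cal A}=\{\ell\}$,
$t_0=t_w+4$ and $s=T/2$. At time $t_1=t_w+5+T/2$ there are at most $1+25\nu$
clusters in $\cS$.

\noindent
A particle $i\notin\cS$ has $|\delta\eta|\ge1$, since otherwise it would
violate (\ref{abs}). Hence $d_{iw}\ge\frac34\max(d_{i\ell},d_{w\ell})$ and
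\[
2p_ip_w\ge\Gamma^{\,t_w+\max(\delta u,\delta v)}>\Gamma^{\,t_w+T}.
\]
The cluster $Z$ containing $w$ thus stays within $\cS$ up to the time $t_w+T$.
It changes at most $25\nu$ times in $(t_1,t_w+T]$.

\noindent
Suppose that $X$ has not been merged by $t_w+T$. Up to that time it is a union
of present clusters, none of which contains $w$. Let $Z$ be taken at a time
$t\in[t_1,t_w+T-5]$. Then $E_X\le NE_Z$ and $P_X^-\le N\Gamma^4P_Z^-$, and
(\ref{EP}) gives
\[
m^2(X\cup Z)\le8N^2\Gamma^4E_ZP_Z^-\le\Gamma^{t+5}.
\]
So $Z$ must change in $(t,t+5]$. This forces at least
$(T/2-5)/5=30\nu-1>25\nu$ changes, a contradiction. \hfill$\Box$

\subsection{Proof of the Theorem}

By (A), a particle with $u_i\ge10$ lies within the distance $\Gamma^{-2}$ of
its axis. Two such particles of different legs can therefore be in one cluster
only at times
\begin{equation}
t\ge u_i+u_j-1 .
\label{pair}
\end{equation}
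For a cluster containing a particle $j$, define its {\em level} $o$ with
respect to $j$ as the largest $u$ among its particles outside the leg of $j$.
If there are none, $o=-\infty$.

\noindent
Consider a merger that joins a cluster $X\ni j$ of level $o$ to a cluster
containing a particle $i$ of another leg. Suppose that $u_i,u_j\ge10$, that
$j$ has the largest energy of its leg in $X$, and that
$z=\max(u_j,2o)\le2V$. The particles of $X$ then have $u\le z$ and
$v^\ell\le z/2+1$, where $\ell$ is the leg of $j$. Lemma~2 applies to the
absorber which (B) provides for this $z$, and by (A) it has
$t_w\le\frac32(z+G)+1$. Together with (\ref{pair}) this gives
\begin{equation}
u_i+u_j\le\tfrac32\max(u_j,2o)+D .
\label{step}
\end{equation}

\noindent
Now suppose that the theorem is false, and take the first merger that joins
marked particles of different legs. Compare the most energetic particles of
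the two merging clusters. Call the softer one $j$, its cluster $X$ and its leg
$\ell$, and put $u=u_j>V-1$. The level $o_0$ of $X$ is at most $V-1$. The
merger occurs between the times $2u-1$ and $t_c$, so $u\le z_{\max}$.

\medskip\noindent
{\em Case $u\ge1.6V$.} All particles of $X$ have $v^\ell\le V+1$. Take the
absorber for $z=\max(u,2V)$, which has $V-3\le v_w\le V+1$. Lemma~2 gives
$2u-1\le u_w+V+1+T$. For $u\le2V$ this implies $0.2V\le G+T+2$. For $u>2V$ it
implies $0.9u\le V+T+2$. Both are false.

\medskip\noindent
{\em Case $u<1.6V$.} Here the history of $X$ turns out to contain more mergers
than Lemma~1 allows. Follow the clusters containing $j$ backwards from $X$.
Let $o_0>o_1>\ldots$ be their distinct levels, ending with $-\infty$, and put
$g_k=2o_k-u$. Applied to the merger of $X$, (\ref{step}) gives
$g_0\ge(u-2D)/3>u/20$.

\noindent
The merger which raises the level from $o_{k+1}$ to $o_k$ brings in a particle
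$i_k$ outside leg $\ell$ with $u_{i_k}=o_k$. If $g_k\ge8D$, then (\ref{step})
gives
\[
g_{k+1}\ge(g_k-2D)/3\ge g_k/4 .
\]
The sequence $g_k$ therefore visits every interval $(g/4,g]$ with
$8D\le g\le u/20$. By the choice of $V$, one may take $g=4^{-r}u/20$ for
$r=0,\ldots,41\nu$. Hence there are at least $41\nu+1$ indices $k$ with
$u/2<o_k\le0.525u$.

\noindent
For each of them let $X_k$ be the last cluster containing $i_k$ in which no
particle is more energetic than $i_k$. These clusters are distinct, since
their largest energies differ. The next merger of $X_k$ brings in a more
energetic particle, and it comes no later than the merger joining $i_k$ to
$j$. By the definition of $o_k$ the new particle belongs to leg $\ell$. Let
$o'\le o_k$ be the level of $X_k$ with respect to $i_k$. Then (\ref{step})
gives $2o_k\le\frac32\max(o_k,2o')+D$, so $o'\ge(2o_k-D)/3$. By (\ref{pair}),
$X_k$ was formed at a time
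\begin{equation}
t\ge o_k+o'-1>\tfrac56u-\tfrac13D-1>0.8275u+2 .
\label{late}
\end{equation}

\noindent
All $X_k$ lie in the set $\cS$ of particles with $u_i\le u_*=0.525u$. By (A),
Lemma~1 applies to $\cS$ with all axes, $v_*=u_*+1$, $t_0=\frac32u_*+1$ and
$s=0.04u$. At time $0.8275u+2$ there are at most $1+41\nu$ clusters in $\cS$,
so at most $41\nu$ are formed there afterwards. This contradicts (\ref{late})
and proves the theorem. \hfill$\Box$

\section{The Probability of Separation}
\label{PS}

Suppose that the primary gluons with $k^->\epsilon$ are vetoed on every leg.
For two legs this may refer to one of the boosted frames used in
Section~\ref{TCS}. It is assumed that $\epsilon\ge\zeta c$ for a constant
$\zeta$, and that $\ln(c/\epsilon^2)\asymp L$. It will be shown that, given
the veto, (A) and (B) hold with a probability bounded away from zero. The
bound does not depend on $\zeta$ once $\as$ is small enough.

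\noindent
Take $N$ from (\ref{mult}) and $\omega_0=\epsilon\Gamma^{-V}$. Assign to a
primary gluon the coordinates $u=\log_\Gamma(k^+/\omega_0)$,
$v=\log_\Gamma(k^-/\omega_0)$ and $\eta=u-v$. The veto removes $v>V$. The
essential point is that $\as\ln^2\Gamma\asymp1$. Since $\lambda<1/2$, the
density (\ref{dens}) per unit area of $(u,v)$ is therefore $\asymp1$ for
$k_t\ge\omega_0$. The descendants of a gluon lie at $(u-s,v-s)+o(1)$ with
$s\ge0$. The one with the largest $k_t$ has $s\le\log_\Gamma N\le1/11$.

\begin{itemize}
\item {\em Condition (A).} Require that there is no primary gluon in the
triangle $u/2<v\le\min(u,V)$. Its area is constant, so this costs a constant
factor. All descendants then satisfy (A). So do the core particles, which have
$v\le V\le\eta$.

\item {\em Absorbers.} Let $(u_k,v_k)$ be the point of the edge with
$\eta=2Hk$, $k\ge1$, and put $\tau_k=u_k+v_k$. Cell $k$ is the region below
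the edge with $|\eta-2Hk|<H$ and $u+v>\tau_k-1$. Call it {\em good} if it
contains exactly one primary gluon, and this gluon has $0\le\eta-2Hk\le1$ and
$u+v\le\tau_k$. The cells are disjoint and have bounded area. They are
therefore good independently, each with a probability of at least some
$p_*>0$.

Let $w$ be the leading descendant of the gluon in a good cell. Every particle
within $2T$ of $\eta_w$ descends from a gluon with $|\eta-2Hk|<H$, and so has
$u+v\le\tau_k+o(1)$. Also $u_w+v_w>\tau_k-2$. Hence $w$ is an absorber. It has
$|u_w-u_k|<1$ and $v_w\ge\psi(u_w)-3$.

\item {\em Condition (B).} The $u_k$ are spaced by at most $4H$. Thus (B)
holds for $z\le2V$ if all cells with $u_k\le2V+G$ are good, which costs a
constant factor. For $z>2V$ the interval $(z+1,1.1z-1]$ contains one of the
blocks $(2V\cdot1.03^r,\,2V\cdot1.03^{r+1}]$, $r\ge0$. It is enough that each
block below $1.1z_{\max}$ contains the $u_k$ of a good cell. Block $r$ has at
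least $1.03^r$ cells, so the probability for this is at least
\begin{equation}
\prod_{r\ge0}\left[1-(1-p_*)^{1.03^r}\right]>0 .
\end{equation}
\end{itemize}

\noindent
The cells that have been used extend only up to
\begin{equation}
\ln(k^+/\epsilon)=0.55\ln(c/\epsilon^2)+\ord{\sqrt L}.
\label{reach}
\end{equation}

\noindent
Besides the multiplicity bound, two bounds on the momentum flow will be
needed:
\begin{equation}
\sum_ip_i\hat n_{\ell(i)}\le K_1\epsilon,\qquad
\mbox{total energy in the CM frame}\le K_1 .
\label{flow}
\end{equation}
Here $\ell(i)$ is the leg of particle $i$. (The second bound has to be imposed
because recoil is neglected.) Given the veto, the gluons with
$k^->\epsilon/\Gamma$ contribute $\epsilon\,\ord{\as L}$ to the mean of the
first sum. The other gluons contribute $\epsilon\,\ord{\as^{-2}/\Gamma}$, and
the cores $o(\epsilon)$. The mean is thus $\ord{\epsilon}$. In the same way,
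by splitting at $k^+=1/\Gamma$, the mean energy is $\ord1$. Hence (\ref{flow})
fails with probability at most $K/K_1$. For a large constant $K_1$, which does
not depend on $\zeta$, these bounds can be added to the other requirements at
the cost of at most half their probability. From now on $\zeta=1/(8K_1^2)$.

\noindent
The unmarked particles have a total energy of at most
$N\epsilon/\Gamma\ll\epsilon$.

\section{Total Cross Sections}
\label{TCS}

For two legs, refer $k^\pm$ to the direction of the outgoing quark and put
$a=-\ln k^+$, $b=-\ln k^-$. In this logarithmic plane \cite{AGLP} the primary
gluons have the density $\rho(a+b)$, where $\rho(s)=C_F\as(e^{-s})/\pi$.

\subsection{The Vetoed Region}

For $0=a_0\le a_1\le\ldots\le a_n=L$ consider the $n+1$ quadrants $a\ge a_j$,
$b\ge L-a_j$. Each of them can hold one jet with squared mass of order $c$.
Their complement in $a,b>0$ is the staircase
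\begin{equation}
\Omega=\bigcup_{j=1}^n\{a<a_j,\ b<L-a_{j-1}\}.
\end{equation}
It consists of the triangle $a+b<L$ and $n$ triangles with sides
$\delta_j=a_j-a_{j-1}$. The probability that it contains no primary gluon is
$e^{-R(\Omega)}$, with
\begin{equation}
R(\Omega)=\int_0^L\!ds\,s\,\rho(s)+\sum_{j=1}^n\varphi(\delta_j),\qquad
\varphi(\delta)=\int_0^\delta\!ds\,(\delta-s)\,\rho(L+s).
\end{equation}
Since $\varphi''(\delta)=\rho(L+\delta)\asymp1/L$, the minimum is attained at
$\delta_j=L/n$. In units of $C_F/(\pi\beta_0^2\as)$ the first integral is
$-\lambda-\ln(1-\lambda)$, and
\[
\varphi(L/n)=f(\lambda+\lambda/n)-f(\lambda)-(\lambda/n)f'(\lambda).
\]
The minimum is therefore $R_n$ of (\ref{Rn}), and
\begin{equation}
R(\Omega)-R_n\asymp\frac1L\sum_j(\delta_j-L/n)^2 .
\label{gauss}
\end{equation}
Adding or removing a strip of bounded width changes $R(\Omega)$ by
$\ord{\as L}=\ord1$.

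\subsection{Upper Bound}

Let an event have $n+1$ jets. For a jet of momentum $P$ and rapidity $Y$, and
for the particles $p$ in it,
\begin{equation}
2pP\ge\left(\sqrt{p^+P^-}-\sqrt{p^-P^+}\right)^2,\qquad\sum_ppP=P^2<c .
\label{inc}
\end{equation}
If the rapidity of $p$ differs from $Y$ by at least 1, the square is at least
$\frac13\max(p^+P^-,p^-P^+)$.

\noindent
For each primary gluon some jet contains descendants carrying at least the
fraction $1/(n+1)$ of its $k_t$. Sum (\ref{inc}) over these descendants.
Either the gluon is within two units of rapidity of this jet, or
\[
k^\pm\le K\min(P^\pm,c/P^\mp)\le K\sqrt c\,e^{\pm Y}.
\]
In the second case it lies, up to a bounded shift, in the quadrant with
$a_j=L/2-Y$. If this value is outside $[0,L]$, it can be replaced by the
nearest end point.

\noindent
One jet contains at least the fraction $1/(n+1)$ of the energy of the forward
core. For it (\ref{inc}) gives $\sqrt{P^-}\le K\sqrt c+c\sqrt{P^+}$, so that
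$Y\ge L/2-K$. Likewise another jet has $Y\le-L/2+K$. These two jets correspond
to $a_0=0$ and $a_n=L$.

\noindent
Consequently there are integers $a_1,\ldots,a_{n-1}$ for which $\Omega$ is
free of primary gluons, apart from a fixed number of strips of bounded width
determined by the $a_j$. Summing over these integers and using (\ref{gauss}),
\[
\frac{\sigma_{n+1}}{\sigma_0}\le K\sum_{a_1,\ldots,a_{n-1}}e^{-R(\Omega)}
\le K L^{(n-1)/2}e^{-R_n}.
\]

\subsection{Lower Bound}

Choose integers $a_j$ with $|a_j-jL/n|\le\sqrt L$ for $0<j<n$. For
$j=1,\ldots,n$ set
\[
A_j=\zeta e^{-a_j},\qquad B_j=\zeta c\,e^{a_{j-1}},\qquad
\epsilon_j=\sqrt{A_jB_j},
\]
and veto the primary gluons with both $k^+>A_j$ and $k^->B_j$. The probability
of this veto is $\asymp e^{-R_n}$.

\noindent
For corner $j$, boost along the axis to the frame where $A_j$ and $B_j$ both
become $\epsilon_j$. The clustering is Lorentz invariant. In this frame the
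two hemispheres are two legs, $+$ and $-$, with the veto of Section~\ref{PS}
and with $\ln(c/\epsilon_j^2)=\delta_j+\ord1$. Impose the requirements of
Section~\ref{PS} at each corner. By (\ref{reach}) the cells occupy only about
55\% of the two sides of the staircase that meet there. The regions used for
different corners are therefore disjoint, and none is affected by the veto of
another corner.

\noindent
For $0<j<n$ require in addition a primary gluon with
\begin{equation}
A_j/e<k^+\le A_j,\qquad0.7\,\delta_j<\ln(k^-/B_j)<0.8\,\delta_j .
\label{tag}
\end{equation}
This region is disjoint from all previous ones, and its mean number of gluons
is $\asymp\as L\asymp1$. With $K_1$ chosen as in Section~\ref{PS}, the
probability that all requirements hold is thus $\asymp e^{-R_n}$.

\noindent
Let $\cU_j^\pm$ be the marked particles of the two legs of corner $j$. By the
separation theorem no jet meets both $\cU_j^+$ and $\cU_j^-$. By (\ref{flow}),
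in the CM frame,
\begin{equation}
\sum_{i\notin\cU_j^+}p_i^+\le2K_1A_j,\qquad
\sum_{i\notin\cU_j^-}p_i^-\le2K_1B_j,\qquad
\sum_ip_i^\pm\le2K_1 .
\label{sums}
\end{equation}

\begin{itemize}
\item {\em There are at most $n+1$ jets.} Put
$\cU_0^+=\cU_{n+1}^-=\emptyset$. For a given jet let $j\le n$ be the largest
index for which it misses $\cU_j^+$. It then also misses $\cU_{j+1}^-$. By
(\ref{sums}), all particles outside $\cU_j^+\cup\cU_{j+1}^-$ together have a
squared mass of at most $4K_1^2\zeta c<c$. Two jets with the same $j$ would
therefore have been merged.

\item {\em There are at least $n+1$ jets.} For $j\ge1$ let $w_j$ be an
absorber from (B) with $u>2V$ on the $-$ leg of corner $j$. Let $w_0$ be one
on the $+$ leg of corner 1. For $j<j'$ the plus component of $w_j$ is at least
$A_{j'}\Gamma$, so $w_j\in\cU_{j'}^+$ by (\ref{sums}). Since
$w_{j'}\in\cU_{j'}^-$, these $n+1$ particles lie in different jets.

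\item {\em Different choices of the $a_j$ give disjoint events.} If
$a_j'\ge a_j+1$ for some $j$, the gluon (\ref{tag}) of the unprimed choice has
$k^+>A_j'$ and $k^->B_j'$. It violates the veto of the primed choice.
\end{itemize}

\noindent
The number of choices is $\asymp L^{(n-1)/2}$. Adding their probabilities
completes the proof of (\ref{main}).

\section{Acceptance Cuts}
\label{AC}

Fix a Born configuration with $\nu=n+1$ legs. The mean number of primary
gluons of leg $\ell$ with $k^->Kc$ is $(C_\ell/2C_F)R_1+\ord1$ for any
constant $K$. Indeed, up to strips of bounded width this region is one half of
the square $a,b<L$, which is $\Omega$ for $n=1$.

\noindent
For the upper bound let there be exactly $\nu$ jets. Each core has at least
the fraction $1/\nu$ of its energy in one jet. These jets are distinct,
because their masses are small, and so there are no others. A particle $i$ in
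the jet of core $\ell$ contributes at least $\omega_id_{i\ell}^2/K$ to the
squared jet mass, provided that $d_{i\ell}\gg c$. The descendants of a primary
gluon with $k^->c$ meet this condition, and for them the sum of
$\omega_id_{i\ell}^2$ is at least $k^-/e$. Hence no primary gluon has
$k^->Kc$. This gives the upper bound in (\ref{hard}).

\noindent
For the lower bound veto $k^->\epsilon=\zeta c$ and impose the requirements of
Section~\ref{PS}. By the separation theorem there are at least $\nu$ jets, and
each jet lies in the union of one leg with the unmarked particles. By
(\ref{flow}) such a union has a squared mass of at most $4K_1^2\zeta c<c$, so
it contains at most one jet. There are thus exactly $\nu$ jets, and
(\ref{hard}) follows.

\section{Range of Validity}
\label{RV}

\begin{itemize}
\item The separation theorem is exact. Equations (\ref{main}) and (\ref{hard})
are derived for the cascade of Section~\ref{ME}. That this cascade describes
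the leading logarithms of QCD is the usual premise of such calculations, and
it is not proved here.
\item A relative change $\ord{\as}$ of the density, such as the two-loop
running of the coupling, changes the bounds only by constant factors. Hard
collinear emission, soft emission at large angles and the evolution of the
parton densities have been left out. For vetoes of the jet mass type they are
known to give single logarithms \cite{CTTW,ADS,BSZ}, which are bounded in the
limit (\ref{limit}).
\item The bounded factor is of next-to-leading logarithmic order. Neither its
value nor its convergence has been established, and the constants in the proof
are very crude. At $c\approx0.02$ the results do not replace a fixed-order
calculation.
\item The proof uses the growth of a cluster's mass under the addition of
particles. It does not cover the measure $2E_iE_j(1-\cos\theta_{ij})$ or the
massless recombination schemes.
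\end{itemize}

\section{Summary and Conclusions}

The leading logarithms of the mJADE jet cross sections have been determined to
all orders, for any number of jets and with a running coupling. The total
cross sections are given by (\ref{main}) and (\ref{Rn}), and those for hard
jets by (\ref{hard}). The derivation of (\ref{main}) applies equally to the
rate for $n+1$ jets in $e^+e^-$ annihilation in the E-scheme.

\noindent
Although the (1+1) jet cross section does not exponentiate order by order, its
sum is the jet mass form factor up to a bounded factor. The second-order term
$-\xi^2/12$ of $\ln\sigma_{1+1}$ must therefore not be exponentiated when
fixed-order and resummed results are combined. For more jets the exponent is
smaller, and it is fixed by the optimal arrangement of $n-1$ soft massive
jets.

\appendix
\section{Test at Second Order}

This appendix checks that the cascade contains the known non-exponentiating
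terms. The coupling is fixed, so that $\rho L^2=\xi$, and only double
logarithms are kept.

\noindent
A single gluon is resolved if $a,b<L$. The veto of this square gives
$e^{-\xi}$. Two unresolved gluons with $a_1<L<b_1$ and $b_2<L<a_2$ form an
additional jet if they are merged with each other first, that is, if
$a_1+b_2>\max(b_1,a_2)$. The weight of this region is
\[
\rho^2\int_0^L\!da_1\int_{L-a_1}^L\!db_2\,(a_1+b_2-L)^2=\frac{\xi^2}{12}.
\]
Hence $\sigma_{1+1}/\sigma_0=1-\xi+\frac56\cdot\frac{\xi^2}{2}+\ldots$, which
is the result of \cite{BS}.

\noindent
Two primary gluons inside the square remain separate unless both $a_1+b_2$ and
$a_2+b_1$ exceed $L$. This excludes one quarter of their phase space. The
$C_F^2$ part of $\sigma_{3+1}/\sigma_0$ is therefore $\frac38\xi^2$, in
agreement with \cite{BS,Led}.

\end{document}
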